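\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{corr}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{deef}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
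\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\detz}{det_{\zeta}}

\title{Locality of the Free Energy of $P(\phi)_2$,\\
with application to Covers and Random Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free energy per unit area of the $P(\phi)_2$ model converges along every Benjamini--Schramm convergent sequence of closed surfaces with bounded curvature (and derivatives) whose thin parts satisfy a uniform integrability condition. The coupling is arbitrary, and no symmetry, amenability or spectral gap is assumed. This extends a theorem of Lin from cyclic covers to all towers of covers and to random surfaces of large genus. For hyperbolic surfaces the condition is necessary, and we compute the exact correction when it fails. We also prove that the Gibbs states converge for all but countably many external fields, and that $Z_{M'}\le Z_M^d$ for any cover of degree $d$. The main ingredients are an ultraviolet cut-off that keeps the model ferromagnetic and a rearrangement of stochastic controls.
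\end{abstract}

\tableofcontents

\section{Introduction}

On the Euclidean plane, the free energy per unit area of the $P(\phi)_2$ model exists at every coupling, because the boundary of a large box is negligible next to its area \cite{GRS}. Lin \cite{Lin} obtained a counterpart on curved surfaces. After proving Segal's gluing axioms for the model, he showed that the free energy converges along the cyclic covers of a closed surface, and he constructed the limiting Gibbs state. His method uses a transfer operator, so it needs a surface that grows in one direction only.

Most large surfaces are not of this kind. A random cover of a hyperbolic surface looks locally like the hyperbolic plane $\HH$, where the boundary of a region is comparable to its area. For the free field this causes no harm, since the partition function is a determinant and can be read off from the heat kernel \cite{Naud,GLN}. For an interacting field there may be several phases, and it is not clear that the local geometry decides which of them dominates. We show that it does. The following example explains why.

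\subsection{Example of a Ferromagnet on a Graph}

Let $T$ be a symmetric stochastic matrix on a finite set of sites, let $\xi$ be a standard Gaussian vector, and let $F$ be convex and Lipschitz. Consider the \textsf{Kac model}
\[
\mathcal Z=\E\exp\sum_x F\big((T\xi)(x)\big).
\]
For $F=\log\cosh$ this is the Ising model with couplings $T^2$. Attach an independent Brownian motion $B(x)$ to each site. The Bou\'e--Dupuis formula \cite{BD} gives
\[
\log\mathcal Z=\sup_v\ \E\sum_x\Big[F\big(T(B_1+v_1)(x)\big)-\frac12\int_0^1\dot v_t(x)^2\,\dd t\Big],
\]
where $v$ ranges over adapted paths with $v_0=0$. If two controls are replaced by their pointwise maximum and minimum, their total cost is unchanged. By convexity of $F$, their total reward can only increase. So a family of controls can be sorted without loss.

The optimal control at $x$ depends on the whole graph. Take its conditional law given the graph and the noise as seen from $x$, and sort this law into quantiles. Each quantile is a \emph{local} control, and one of them is as good as the original. A local control can be used on any graph with the same local statistics. Hence such graphs have nearly the same free energy per site. We will reduce $P(\phi)_2$ to a continuum Kac model and make this argument precise there.

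\subsection{Main Results}\label{sec-main}

Fix $m>0$ and a real polynomial $P$ of degree $2n\ge4$ that is bounded from below. As in \cite{Lin}, the partition function of a closed Riemannian surface $M$ is
\begin{equation}\label{eq-Z}
Z_M=\detz(\Delta+m^2)^{-1/2}\ \E\big[\me^{-S_M(\phi)}\big],\qquad S_M(\phi)=\int_M{:}P(\phi(x)){:}\,\dd x .
\end{equation}
Here $\phi$ is the Gaussian Free Field (GFF) of mass $m$, and the Wick ordering is the local one, recalled in subsection \ref{sec-wick}. The $P(\phi)_2$ measure $\mu_P^M$ is the law of $\phi$ reweighted by $\me^{-S_M}$.

Fix constants $d_0>0$ and $\kappa_0,\kappa_1,\dots$. Let $\MM$ be the space of pointed complete connected surfaces $(M,x)$ of diameter at least $d_0$ whose Gauss curvature satisfies $|\nabla^jK|\le\kappa_j$ for all $j$. It carries the topology of smooth pointed convergence \cite{AB}. A closed surface is \textsf{admissible} if its components satisfy these bounds. Admissible surfaces $M_N$ \textsf{converge to} a probability measure $\nu$ on $\MM$, in the sense of Benjamini and Schramm, if the law of $(M_N,x)$ with $x$ uniform converges weakly to $\nu$. We measure thinness, and take averages, by
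\[
\varrho(x)=1+\frac1{\vol B(x,1)},\qquad \av{u}_M=\frac1{\vol M}\int_M u\,\dd x.
\]

\begin{thrm}[locality of the free energy]\label{thm-local}
Suppose that $M_N$ converges to $\nu$ and that
\begin{equation}\label{eq-UI}
\lim_{\lambda\to\infty}\sup_N\av{\varrho^2\,1_{\varrho>\lambda}}_{M_N}=0 .
\end{equation}
Then $\log Z_{M_N}/\vol M_N$ converges to a finite limit $\ff_P(\nu)$, which depends only on $\nu$, $P$ and $m$.
\end{thrm}

Condition \eqref{eq-UI} is automatic when the injectivity radius is bounded below, and in particular for covers of a fixed surface. For hyperbolic surfaces we can say exactly what happens without it. Put
\[
\mathcal L_\delta(M)=\frac1{\vol M}\sum_{\ell_\gamma<\delta}\frac1{\ell_\gamma},
\]
where $\gamma$ runs over the unoriented simple closed geodesics and $\ell_\gamma$ is the length.

\begin{thrm}[short geodesics]\label{thm-thin}
Let $M_N$ be closed oriented hyperbolic surfaces converging to $\nu$. Suppose that $\liminf_N\mathcal L_\delta(M_N)$ and $\limsup_N\mathcal L_\delta(M_N)$ have the same limit $s\in[0,\infty]$ as $\delta\to0$, which always holds along a subsequence. If $s<\infty$, then
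\[
\lim_{N\to\infty}\frac{\log Z_{M_N}}{\vol M_N}=\ff_P(\nu)+\frac{\pi^2}{6}\,s,
\]
where $\ff_P(\nu)$ is given by the same formula \eqref{eq-f} as in theorem \ref{thm-local}. If $s=\infty$, the limit is $+\infty$. Condition \eqref{eq-UI} holds if and only if $s=0$.
\end{thrm}

Every value of $s$ occurs. To see this, take cyclic covers dual to a curve of a pants decomposition, and shrink one lifted curve in each cover. This does not change $\nu$.

We turn to the Gibbs states. A \textsf{local observable} is a functional
\[
\Theta(\phi)=\int_{M^l}o\Big(\big(d(x_i,x_j)\big)_{i,j\le l},\ \big(\me^{-t\Delta}\phi(x_i)\big)_{i\le l}\Big)\,\dd x_1\cdots\dd x_l .
\]
Here $t>0$ and $l\ge1$. The function $o$ is smooth, is bounded along with its derivatives, and vanishes when one of the distances exceeds a fixed number.

\begin{thrm}[limit of the Gibbs states]\label{thm-gibbs}
In the setting of theorem \ref{thm-local}, suppose that $h\mapsto\ff_{P(\theta)-h\theta}(\nu)$ is differentiable at $0$. Then for each local observable, the mean of $\Theta/\vol M_N$ under $\mu_P^{M_N}$ has a limit $\bar\Theta$, which depends on the sequence only through $\nu$. For each $\delta>0$ there is $c>0$ such that, for $N$ large,
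\[
\mu_P^{M_N}\big(|\Theta/\vol M_N-\bar\Theta|>\delta\big)\le2\me^{-c\vol M_N}.
\]
\end{thrm}

By convexity, the hypothesis holds for $P(\theta)-h\theta$ for all but countably many $h$. The last theorem compares finite surfaces, and identifies the limit for universal covers.

\begin{thrm}[covering inequality]\label{thm-cover}
If $M'\to M$ is a Riemannian cover of degree $d$ between closed surfaces, then $Z_{M'}\le Z_M^d$. In particular
\[
\ff_P(\HH)=\inf\Big\{\frac{\log Z_M}{\vol M}\ :\ M\text{ a closed hyperbolic surface}\Big\}.
\]
\end{thrm}

\begin{corr}\label{cor-appl}
\begin{enumerate}
\item[(i)] The free energy per unit area converges along every tower of regular covers of a closed surface. For any regular cover $M_\infty\to M$ with group $\mathbb Z^r$, it converges along $M_\infty/(N\mathbb Z)^r$.
\item[(ii)] It converges in probability to $\ff_P(\HH)$ for uniform random covers of a closed oriented hyperbolic surface as the degree grows, and for Weil--Petersson random surfaces as the genus grows.
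\end{enumerate}
\end{corr}

\subsection{Main Novelties, Comments, Organisation}

\paragraph{Earlier work.} The case $r=1$ of corollary \ref{cor-appl}(i) is the first theorem of \cite{Lin}. It is proved there for a reflection symmetric fundamental domain, and the limit is expressed through the top eigenvalue of Segal's transfer operator. We know of no other earlier result on this limit for an interacting field on curved surfaces.

For the determinant alone, Naud \cite{Naud} treated random hyperbolic surfaces, and Dang, Lin and Naud \cite{DLN} treated abelian covers. Gross, Lachman and Nachmias \cite{GLN} proved convergence of the massless determinant along convergent hyperbolic surfaces under the condition $s=0$, and showed that this condition is sharp. The constant $\pi^2/6$ comes from the classical behaviour of the determinant under pinching \cite{Wol}. What theorem \ref{thm-thin} adds is that the interaction changes neither the condition nor the constant.

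For spins on graphs, locality of the free energy is known for the Ising ferromagnet with nonnegative field on tree-like graphs \cite{DM}, for weak interactions \cite{BCKL}, and under a spectral condition \cite{MR}. It fails for antiferromagnets, see \cite{MR}. These results do not cover a general single-site potential at strong coupling.

\paragraph{Methods.} There are two new ingredients. The first is a cut-off which turns $P(\phi)_2$ into a Kac model, with an error that is small per unit area and is controlled in the thin parts (proposition \ref{prop-UV}). The second is the rearrangement of controls (proposition \ref{prop-local}).

Several ideas are borrowed. We differentiate in the cut-off as in Polchinski \cite{Pol}. The Bou\'e--Dupuis formula was brought to constructive field theory by Barashkov and Gubinelli \cite{BG}. Sorting into quantiles is the mechanism of the Lov\'asz extension \cite{Lov}, and the locality of maximum flow \cite{Cso} is a zero-temperature relative of proposition \ref{prop-local}. Closing a family of observables under conditional expectations follows Hoover and Keisler \cite{HK}. Theorem \ref{thm-cover} is the continuum form of an inequality of Ruozzi \cite{Ruo} for graph covers, and we deduce it from his theorem.

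\begin{rmk}
We prove no rate of convergence and no mass gap. The mass gap of \cite{Lin} cannot hold at every coupling in our generality. Indeed, large flat tori converge to $\R^2$, where phase transitions occur \cite{GJS}.
\end{rmk}

\paragraph{Organisation.} Section \ref{sec-free} collects estimates on the free field. Section \ref{sec-UV} reduces the model to a Kac model, and section \ref{sec-rearr} proves locality for the latter. Section \ref{sec-limit} proves theorems \ref{thm-local}, \ref{thm-thin} and \ref{thm-gibbs}. Section \ref{sec-cover} proves theorem \ref{thm-cover} and the corollary.

\subsection{Notations}

The Laplacian $\Delta$ is nonnegative, $A=\Delta+m^2$, and $p_t(x,y)$ is the kernel of $\me^{-t\Delta}$. We write $\mu_C$ for the centred Gaussian measure with covariance $C$, and $\xi$ for white noise on $M$. A dot denotes $\partial_\eps$. For a random function, $\av{\cdot}_M$ includes the expectation. We set
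\[
r_t(x)=p_t(x,x)-\frac1{4\pi t},\qquad \tilde r_t(x)=r_t(x)-\frac{K(x)}{12\pi},\qquad \beta=\frac1{8n},\qquad q=2-\frac1{n+1}.
\]
Constants $c,C>0$ may depend on $m$, $P$, $d_0$, $(\kappa_j)$ and the observable under consideration. They do not depend on the surface or the cut-off unless a subscript says so.

\section{Free Fields on Surfaces of Bounded Curvature}\label{sec-free}

The geometry enters our estimates only through the heat kernel. In this section we bound it in terms of $\varrho$ and introduce the cut-off.

\subsection{Heat Kernel and Determinants}

Recall that $(M_i,x_i)\to(M,x)$ in $\MM$ if there are open sets $U_i$ exhausting $M$ and embeddings $\iota_i:U_i\to M_i$, with $\iota_i(x)=x_i$, along which the metrics converge in $C^\infty_{\rm loc}$.

\begin{lemm}\label{lem-heat}
For $(M,x)\in\MM$, $\varrho=\varrho(x)$ and $j=0,1,2$,
\begin{align}
|(t\partial_t)^j\tilde r_t(x)|&\le C\varrho^4t&&(0<t\le\varrho^{-2}),\label{eq-h1}\\
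|(t\partial_t)^jr_t(x)|&\le C\varrho\,(1+t^{-1/2})&&(t>0).\label{eq-h2}
\end{align}
If $(M_i,x_i)\to(M,x)$, then $p^{M_i}_t(\iota_iy,\iota_iz)\to p^M_t(y,z)$ locally uniformly.
\end{lemm}

\begin{proof}
Under a two-sided curvature bound one has $\inj(y)\ge c\vol B(y,1)$, by \cite[Theorem 4.7]{CGT}. By volume doubling, $\inj\ge c/\varrho$ on $B(x,1)$. Multiply all lengths by $\varrho$. The curvature bounds persist, and the unit ball about $x$ now has bounded geometry. On such a ball the short time expansion of the heat kernel holds with uniform constants and may be differentiated in $t$ (see \cite[Theorem 2.30]{BGV}, and \cite{CGT} for the localisation). It gives $|(t\partial_t)^j\tilde r_t(x)|\le Ct$ for $t\le1$. Scaling back yields \eqref{eq-h1}, and hence \eqref{eq-h2} for $t\le\varrho^{-2}$.

Let $1/(2\varrho)\le a\le1$. Along a minimising geodesic from $x$ we can place at least $ca\varrho$ disjoint balls of radius $c/\varrho$ inside $B(x,a)$. So $\vol B(x,a)\ge ca/\varrho$. The Li--Yau bound \cite{LY} states that $p_t(x,x)\le C/\vol B(x,\sqrt t)$ for $t\le1$. Also $p_t(x,x)$ decreases in $t$, and $|(t\partial_t)^jp_t(x,x)|\le Cp_{t/2}(x,x)$ by the spectral theorem. Together these give \eqref{eq-h2} for $t\ge\varrho^{-2}$.

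For the last claim, parabolic regularity provides subsequential limits. Any limit dominates the Dirichlet heat kernels of the compact domains of $M$, and therefore dominates $p^M_t$. It has mass at most one. Since $M$ has bounded curvature, $p^M_t$ has mass one, so the two agree.
\end{proof}

\begin{lemm}\label{lem-det}
For admissible $M$ and $\eps>0$ we have
\[
-\tfrac12\log\detz A=\int_M\omega\,\dd x,\qquad \tfrac12\log\det(1-\me^{-\eps A})=\int_M\omega_\eps\,\dd x,
\]
where $\omega$ and $\omega_\eps$ are continuous functions on $\MM$ with $|\omega|\le C\varrho^2$ and $|\omega_\eps|\le C_\eps\varrho$.
\end{lemm}

\begin{proof}
The Mellin transform of the heat trace and the series of the logarithm give the identities, with
\begin{align}
\omega(x)&=\frac{m^2(\log m^2-1)}{8\pi}-\frac{K(x)\log m^2}{24\pi}+\frac12\int_0^\infty\me^{-m^2t}\,\tilde r_t(x)\frac{\dd t}t,\label{eq-omega}\\
\omega_\eps(x)&=-\frac12\sum_{j\ge1}\frac{\me^{-j\eps m^2}}j\,p_{j\eps}(x,x).\notag
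\end{align}
Split the integral at $t=\varrho^{-2}$. The bounds and the continuity follow from lemma \ref{lem-heat} and dominated convergence.
\end{proof}

\subsection{Wick Ordering and the Cut-off}\label{sec-wick}

Let $G$ be the kernel of $A^{-1}$, and put $\delta G(x)=\lim_{y\to x}\big[G(x,y)+\frac1{2\pi}\log(m\,d(x,y))\big]$. The locally Wick ordered interaction of \cite[Section 3.4]{Lin} is
\begin{equation}\label{eq-S}
S_M(\phi)=\int_M{:}\big(\me^{\frac12\delta G(x)\partial_\theta^2}P\big)(\phi(x)){:}_{\rm GFF}\,\dd x .
\end{equation}
Write $G=\int_0^\infty\me^{-m^2t}p_t\,\dd t$ and subtract the Euclidean heat kernel at the same distance. The difference of the two kernels is bounded, so
\[
\delta G(x)=c_*+\int_0^\infty\me^{-m^2t}r_t(x)\,\dd t,
\]
where $c_*$ is the value of $\delta G$ on $\R^2$, a numerical constant.

For $0<\eps\le\frac12$ and $1\le\alpha\le1/\eps$ we define
\begin{align}
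C_\eps&=\frac{\eps}{\me^{\eps A}-1}=\eps\sum_{j\ge1}\me^{-j\eps A},\notag\\
C_{\eps,\alpha}&=(C_\eps^{-1}+\alpha)^{-1}=\eps\sum_{j\ge1}(1-\eps\alpha)^{j-1}\me^{-j\eps A}.\label{eq-Calpha}
\end{align}
This cut-off is chosen so that $C_{\eps,\alpha}$ has a positive kernel and $C_{\eps,1/\eps}=\eps\me^{-\eps A}$. Put
\[
c_\eps=-\frac1{4\pi}\log(1-\me^{-\eps m^2})-c_*,\qquad D_\eps(x)=C_\eps(x,x)-c_\eps .
\]

\begin{lemm}\label{lem-cov}
Let $M$ be admissible.
\begin{enumerate}
\item[(i)] $C_\eps$ increases to $A^{-1}$ as $\eps\downarrow0$, and $\|\dot C_\eps\|\le\frac12$ on $L^2(M)$.
\item[(ii)] $|\dot D_\eps|\le C\varrho\,\eps^{-1/2}$, and $D_\eps\to\delta G$ uniformly on $M$.
\item[(iii)] $\int C_{\eps,\alpha}(x,y)\,\dd y\le1/\alpha$ and $C_{\eps,\alpha}(x,x)\le C\big(\log\frac1\eps+\varrho(x)\alpha^{-1/2}\big)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The derivative of $z/(\me^z-1)$ on $(0,\infty)$ lies in $(-\frac12,0)$, which gives (i).

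For (ii), let $u(t)=\me^{-m^2t}r_t(x)$ and $w=(tu)'$. Then $D_\eps=c_*+\eps\sum_ju(j\eps)$ is a Riemann sum for $\delta G$, and $\dot D_\eps=\sum_jw(j\eps)$. By \eqref{eq-h2}, $|u|+t|w'|\le C\varrho t^{-1/2}$. Since $\eps^{-1}\int_\eps^\infty w=-u(\eps)$, we obtain
\[
|\dot D_\eps|\le|u(\eps)|+\int_\eps^\infty|w'|\le C\varrho\,\eps^{-1/2}.
\]
This bound is integrable at $0$, so the convergence is uniform.

For (iii), sum the series \eqref{eq-Calpha}. Use that $p_t$ has mass one for the first bound, and \eqref{eq-h2} for the second.
\end{proof}

\section{A Ferromagnetic Variant of Nelson's Argument}\label{sec-UV}

The aim of this section is to replace $P(\phi)_2$ by a Kac model, with an explicit error. We carry along a local observable $\Theta$, which is needed only for theorem \ref{thm-gibbs}. Balls of a fixed radius have bounded area, and $\|p_t(x,\cdot)\|_{L^2}^2=p_{2t}(x,x)\le C_t\varrho(x)$. Therefore the derivatives of $\Theta$ in $L^2(M)$ satisfy
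\begin{equation}\label{eq-obs}
|\Theta|\le C\vol M,\qquad\|\nabla\Theta\|_{L^\infty}\le C,\qquad\|\nabla^2\Theta\|_{\rm tr}\le C\int_M\varrho .
\end{equation}
Put $T=\me^{-\eps\Delta/2}$ and $\varsigma=\sqrt\eps\,\me^{-\eps m^2/2}$. For a function $F$ on $\R$ and $|\eta|\le1$, define
\begin{equation}\label{eq-kac}
\cF^\eta(M)=\frac1{\vol M}\log\E\exp\Big(\int_MF(T\xi)\,\dd x+\eta\,\Theta(\varsigma T\xi)\Big),\qquad\cF=\cF^0 .
\end{equation}

\begin{prop}\label{prop-UV}
There is $\eps_0>0$ with the following property. For each $\eps\le\eps_0$ there is a convex $C^1$ function $F=F_\eps$, affine near $\pm\infty$ and depending only on $\eps,m,P$, such that for all admissible $M$ and $|\eta|\le1$,
\[
\Big|\frac{\log\E[\me^{-S_M+\eta\Theta}]}{\vol M}-\av{\omega_\eps}_M-\cF^\eta(M)\Big|\le C\eps^\beta\av{\varrho^q}_M .
\]
Replacing $P$ by $P-h\theta$ adds $h\varsigma\theta$ to $F$. The constants are uniform for $|h|\le1$.
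\end{prop}

\subsection{Truncation of the Potential}

Let $\mathsf a$ be the leading coefficient of $P$, and set
\[
P_\eps=\me^{-\frac12c_\eps\partial_\theta^2}P,\qquad\alpha=\alpha(L)=4n(2n-1)\,\mathsf a\,L^{2n-2}.
\]
Define $L_\eps$ by $\alpha(L_\eps)=1/\eps$. We work in the region
\[
\eps\le\eps_0,\qquad\eps^{-\beta}\le L\le L_\eps .
\]
Let $Q=Q_{\eps,L}$ be the $C^1$ function that equals $P_\eps$ on $[-L,L]$ and satisfies $Q''=\alpha$ outside. Put $R(\theta)=\frac\alpha2\theta^2-Q(\theta)$.

Since $c_\eps\le C\log L$, the leading term of $P_\eps$ dominates at the scale $L$ when $\eps_0$ is small. Thus $|P_\eps''|\le\alpha$ on $[-L,L]$, and $\pm P_\eps'(\pm L)=(1+o(1))\,\alpha L/(4n-2)$. It follows that $R$ is convex, that it is affine on each side of $[-L,L]$, and that
\begin{equation}\label{eq-Q1}
|R'|\le\Big(1-\frac1{4n}\Big)\alpha L,\qquad|Q'(\theta)|\le\alpha(L+|\theta|),\qquad|Q''|\le\alpha .
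\end{equation}
We have $\dot P_\eps+\frac12\dot c_\eps P_\eps''=0$ and $|\dot c_\eps|\le C/\eps$. For $\theta>L$,
\[
Q(\theta)=P_\eps(L)+P_\eps'(L)(\theta-L)+\tfrac\alpha2(\theta-L)^2,
\]
and similarly for $\theta<-L$. Differentiating these expressions gives
\begin{equation}\label{eq-Q2}
L\,|\partial_LQ|+\eps\,\big|\dot Q+\tfrac12\dot c_\eps Q''\big|\le C\alpha\,\theta^2\,1_{|\theta|>L}.
\end{equation}
Finally, put
\[
U(\psi)=\int_MQ(\psi)\,\dd x-\eta\Theta(\psi),\qquad I(\eps,L)=\log\int\me^{-U}\dd\mu_{C_\eps},
\]
and let $\E_{\eps,L}$ be the expectation for the probability measure proportional to $\me^{-U}\dd\mu_{C_\eps}$.

\subsection{Large Fields}

\begin{lemm}\label{lem-large}
For all $x\in M$,
\[
\E_{\eps,L}[\psi(x)^2]\le C\varrho(x)L^2,\qquad\alpha\,\E_{\eps,L}\big[\psi(x)^21_{|\psi(x)|>L}\big]\le C\varrho(x)^qL^{-1}.
\]
\end{lemm}

\begin{proof}
Moving the quadratic term into the Gaussian measure gives
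\begin{equation}\label{eq-shift}
\me^{-U}\dd\mu_{C_\eps}=\det(1+\alpha C_\eps)^{-1/2}\exp\Big(\int_MR(\psi)\,\dd x+\eta\Theta(\psi)\Big)\dd\mu_{C_{\eps,\alpha}} .
\end{equation}
Let $\sigma^2=C_{\eps,\alpha}(x,x)$ and $z\in\R$. By the Cameron--Martin formula, inserting the factor $\me^{z\psi(x)}$ amounts to multiplying by $\me^{z^2\sigma^2/2}$ and shifting $\psi$ by $zC_{\eps,\alpha}(x,\cdot)$. This shift has $L^1$ norm at most $|z|/\alpha$. By \eqref{eq-obs} and \eqref{eq-Q1} it changes the exponent in \eqref{eq-shift} by at most $|z|(1-\frac1{5n})L$, if $\eps_0$ is small. Hence
\[
\E_{\eps,L}\big[\me^{z\psi(x)}\big]\le\exp\Big(\frac{z^2\sigma^2}2+|z|\Big(1-\frac1{5n}\Big)L\Big).
\]
So for $a\ge L$ the event $|\psi(x)|>a$ has probability at most $2\me^{-ca^2/\sigma^2}$. Integrating this tail,
\[
\E_{\eps,L}\big[\psi(x)^21_{|\psi(x)|>L}\big]\le C\sigma^2\me^{-cL^2/\sigma^2}.
\]
By lemma \ref{lem-cov}(iii), $\sigma^2\le C\max(\log L,\varrho L^{1-n})$. This proves the first claim. For the second, the right side increases with $\sigma^2$, so we may substitute each of the two bounds in turn. After multiplication by $\alpha$, the first gives at most $C/L$. The second gives
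\[
C\varrho L^{n-1}\me^{-cL^{n+1}/\varrho}\le C\varrho L^{n-1}\big(\varrho L^{-n-1}\big)^{n/(n+1)}=C\varrho^qL^{-1}.\qedhere
\]
\end{proof}

\subsection{Removal of the Cut-off}

\begin{proof}[Proof of proposition \ref{prop-UV}]
\emph{Step 1: the derivatives of $I$.} Expand $\psi$ in eigenfunctions of $A$, differentiate the coefficients in $\eps$, and integrate by parts. This is allowed because $Q$ is bounded below, $Q'$ is Lipschitz, and $C_\eps$ and $\dot C_\eps$ are smoothing. Using $\dot C_\eps(x,x)=\dot c_\eps+\dot D_\eps(x)$, we find
\[
\partial_\eps I=\E_{\eps,L}\Big[\tfrac12(\nabla U,\dot C_\eps\nabla U)_{L^2}+\tfrac\eta2\tr(\dot C_\eps\nabla^2\Theta)-\int_M\Big(\dot Q+\tfrac12\dot c_\eps Q''+\tfrac12\dot D_\eps Q''\Big)\Big].
\]
Also $\partial_LI=-\E_{\eps,L}\int_M\partial_LQ$. Lemmas \ref{lem-cov} and \ref{lem-large}, together with \eqref{eq-obs}, \eqref{eq-Q1} and \eqref{eq-Q2}, give
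\[
|\partial_\eps I|\le C\Big(L^{4n-2}+\frac{L^{2n-2}}{\sqrt\eps}+\frac1{\eps L}\Big)\int_M\varrho^q,\qquad|\partial_LI|\le\frac C{L^2}\int_M\varrho^q .
\]
Along the curve $L=\eps^{-\beta}$, the total derivative is thus at most $C\eps^{\beta-1}\int\varrho^q$. So $I(\eps,\eps^{-\beta})$ has a finite limit $I_0$ as $\eps\to0$. Integrating along this curve and then in $L$, we get
\begin{equation}\label{eq-I}
|I(\eps,L_\eps)-I_0|\le C\eps^\beta\int_M\varrho^q .
\end{equation}

\emph{Step 2: the value of $I_0$.} Here $M$ is fixed and $L=\eps^{-\beta}$. By lemma \ref{lem-cov}(i), we can realise fields $\psi_\eps\sim\mu_{C_\eps}$ with independent increments as $\eps$ decreases, converging to a GFF $\phi$. For bounded $f$, the variable $\int f\,{:}\psi_\eps^j{:}_{C_\eps}$ is a conditional expectation of $\int f\,{:}\phi^j{:}_{\rm GFF}$. It converges to the latter in $L^2$, and its norm is at most $C_M\|f\|_\infty$. Now
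\[
P_\eps(\psi_\eps(x))={:}\big(\me^{\frac12D_\eps(x)\partial_\theta^2}P\big)(\psi_\eps(x)){:}_{C_\eps},
\]
so $\int P_\eps(\psi_\eps)\to S_M$ by \eqref{eq-S} and lemma \ref{lem-cov}(ii). The variance of $\psi_\eps(x)$ is at most $C_M\log\frac1\eps$, so $\int(P_\eps-Q)(\psi_\eps)\to0$ in $L^1$. Thus $U(\psi_\eps)\to S_M-\eta\Theta(\phi)$ in probability.

The truncation of $2P$ is $2Q$. Step 1 applied to $2P$ therefore shows that $\me^{-U(\psi_\eps)}$ is bounded in $L^2$. Hence $I_0=\log\E[\me^{-S_M+\eta\Theta}]$.

\emph{Step 3: the value of $I(\eps,L_\eps)$.} When $\alpha=1/\eps$, we have $1+\alpha C_\eps=(1-\me^{-\eps A})^{-1}$, and $\mu_{C_{\eps,\alpha}}$ is the law of $\varsigma T\xi$. Put $F(\theta)=R(\varsigma\theta)$. Then \eqref{eq-shift} gives
\[
I(\eps,L_\eps)=\vol M\,\big(\av{\omega_\eps}_M+\cF^\eta(M)\big),
\]
and \eqref{eq-I} is the claimed estimate. Subtracting $h\theta$ from $P$ adds $h\theta$ to $R$ and leaves $\alpha$ unchanged, which gives the last assertion.
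\end{proof}

\section{Rearrangement and Locality}\label{sec-rearr}

We now show that the free energy of the Kac model is local. Throughout this section $\eps$ is fixed, and $F$ is a convex $C^1$ function that is affine near $\pm\infty$. Constants may depend on both.

\subsection{Strategies}

Let $(B_t)_{t\le1}$ be a cylindrical Brownian motion on $L^2(M)$, with filtration $(\mathcal G_t)$. The Bou\'e--Dupuis formula \cite{BD}, in the infinite-dimensional form of \cite{BuD}, states that for bounded measurable $\Psi$,
\begin{equation}\label{eq-BD}
\log\E\,\me^{\Psi(B_1)}=\sup_u\E\Big[\Psi\Big(B_1+\int_0^1u_t\,\dd t\Big)-\frac12\int_0^1\|u_t\|_{L^2}^2\,\dd t\Big].
\end{equation}
The supremum is over progressively measurable square integrable $u$ with values in $L^2(M)$.

Fix an integer $J\ge1$, and let $b=\max(-J,\min(J,TB_1))$. A \textsf{strategy} is a family $v=(v_0,\dots,v_{J-1})$ of bounded random functions on $M$, where $v_0=0$ and $v_j$ is $\mathcal G_{j/J}$-measurable. We write $\bar v=v_{J-1}$ and
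\[
\cV_M(v)=\Big\langle F(b+T\bar v)-\frac J2\sum_{j=1}^{J-1}(v_j-v_{j-1})^2\Big\rangle_M,\qquad\cW_M(v)=\frac{\E\,\Theta(\varsigma T(B_1+\bar v))}{\vol M}.
\]

\begin{lemm}\label{lem-strat}
There are constants $C$ and $\Lambda$, independent of $J$, such that
\[
\Big|\cF^\eta(M)-\sup_v\big(\cV_M(v)+\eta\cW_M(v)\big)\Big|\le\frac CJ\av\varrho_M .
\]
The same holds if the supremum is restricted to strategies with $|v_j|\le\Lambda$. In particular $|\cF(M)|\le C\av\varrho_M$.
\end{lemm}

\begin{proof}
Let $\Psi(\xi)$ be the exponent in \eqref{eq-kac}. For some $\Lambda$ we have $|\Psi(\xi+f)-\Psi(\xi)|\le\Lambda\|f\|_{L^1}$, and the same is true of the truncations of $\Psi$. Let $u'$ be $u$ truncated pointwise to $[-\Lambda,\Lambda]$. Then $\frac12u^2-\frac12u'^2\ge\Lambda|u-u'|$, so in \eqref{eq-BD} we may assume $|u|\le\Lambda$. For such $u$, the shifted value of $\Psi$ differs from $\Psi(B_1)$ by at most $\Lambda^2\vol M$. By dominated convergence we can remove the truncation of $\Psi$, so \eqref{eq-BD} holds for $\Psi$ itself.

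Given a strategy, take $u=J(v_j-v_{j-1})$ on $[j/J,(j+1)/J)$ for $j\ge1$, and $u=0$ before. This drift is adapted, has integral $\bar v$, and has the same cost as $v$. Conversely, given $u$ with $|u|\le\Lambda$, take $v_j=\int_0^{j/J}u_t\,\dd t$. The cost does not increase, by Cauchy--Schwarz, and $|\bar v-\int_0^1u|\le\Lambda/J$. It remains to note that $\E|TB_1(x)-b(x)|\le p_\eps(x,x)/J\le C\varrho(x)/J$. The last claim is the case $J=1$.
\end{proof}

\subsection{Local Expressions}

\begin{deef}
Let $\cA$ be the countable set of formal expressions built from the symbols $1$ and $b$ by rational linear combinations, products, the operator $T$, and the conditional expectations $E_j=\E[\,\cdot\mid\mathcal G_{j/J}]$. Let $\cA_j$ be the subalgebra generated by the $E_jf$ with $f\in\cA$. A \textsf{local strategy} is a family $w$ with $w_0=0$ and $w_j\in\cA_j$.
\end{deef}

On every surface in $\MM$, an expression $f\in\cA$ defines a random function. It is bounded by a constant $c_f$ that does not depend on the surface. A local strategy thus defines a strategy on all surfaces at once.

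\begin{lemm}\label{lem-cont}
If $M_N$ converges to $\nu$, then $\av f_{M_N}$ converges for every $f\in\cA$. So do $\cV_{M_N}(w)$ and $\cW_{M_N}(w)$ for every local strategy $w$. The limits depend only on $\nu$.
\end{lemm}

\begin{proof}
It suffices to show that each quantity is the average of a bounded continuous function on $\MM$. Let $(M_i,x_i)\to(M,x)$, and let $\mathrm j_i$ be the Jacobian of $\iota_i$. Take independent cylindrical Brownian motions $B$ on $M$ and $B'$ on $M_i$, and define one on $M_i$ by
\[
B^i(u)=B\big(1_{U_i}\,\mathrm j_i^{1/2}\,u\circ\iota_i\big)+B'\big(1_{M_i\setminus\iota_i(U_i)}\,u\big).
\]
We claim that $f(\iota_iy)\to f(y)$ in mean square, for all $f\in\cA$ and $y\in M$.

By lemma \ref{lem-heat}, $p_t^{M_i}(\iota_iy,\iota_i\,\cdot)$ converges locally uniformly. The squared norms $p^{M_i}_{2t}(\iota_iy,\iota_iy)$ converge too. So $\me^{-t\Delta}B^i_1(\iota_iy)\to\me^{-t\Delta}B_1(y)$ in mean square, and the claim holds for $b$. It is preserved by sums and products, since the expressions are bounded. It is preserved by $E_j$, which can be computed in the joint filtration of $B$ and $B'$. It is preserved by $\me^{-t\Delta}$, by dominated convergence, because the heat kernels converge locally and all have mass one.

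Hence $(M,x)\mapsto\E f(x)$ is continuous, and so is the integrand of $\cV(w)$. For $\cW(w)$, set $x_1=x$ and integrate over $x_2,\dots,x_l$. These points stay within a fixed distance of $x$, and both their distances and the values of $\me^{-t\Delta}T(B_1+\bar w)$ converge.
\end{proof}

\subsection{The Rearrangement}

\begin{prop}\label{prop-local}
Suppose that $M_N$ converges to $\nu$ and that $\av\varrho_{M_N}$ is bounded. For each $J$ there is a local strategy $w$ with
\[
\lim_N\cV_{M_N}(w)\ge\limsup_N\cF(M_N)-C/J,
\]
where $C$ also depends on the bound for $\av\varrho_{M_N}$. Consequently $\cF(M_N)$ converges, and its limit is
\[
\cF(\nu)=\lim_{J\to\infty}\ \sup_{w\ \mathrm{local}}\ \lim_N\cV_{M_N}(w),
\]
which depends only on $\nu$.
\end{prop}

\begin{proof}
The consequence follows from the first claim and lemmas \ref{lem-strat} and \ref{lem-cont}. Write $\bar\cF=\limsup_N\cF(M_N)$.

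\emph{Step 1: a limiting object.} Let $\mathcal X$ be the closed subset of $\prod_{f\in\cA}[-c_f,c_f]$ where the coordinates respect rational linear combinations and products, and where the coordinate $1$ equals one. It is compact and metrisable. We regard each $f\in\cA$ as a function on $\mathcal X$. By Stone--Weierstrass these functions are dense in $C(\mathcal X)$. On $M_N$, put $\pi(x)=(f(x))_{f\in\cA}$, a random point of $\mathcal X$.

Sample $(x,y)$ independently of $B$, with the symmetric density $p_{\eps/2}(x,y)/\vol M_N$. Then $\E[f(x)f'(y)]=\av{f\,Tf'}_{M_N}$. By lemma \ref{lem-cont}, $(\pi(x),\pi(y))$ converges in law to a pair $(X,Y)$ \emph{along the whole sequence}.

By lemma \ref{lem-strat}, along a subsequence there are strategies $v=v^N$ with $|v_j|\le\Lambda$ and $\liminf\cV_{M_N}(v)\ge\bar\cF-C/J$. Let $F^*$ be the Legendre transform of $F$. It is continuous on the compact interval $\mathcal I=F'(\R)$. Put $\mathsf g=F'(b+T\bar v)$, so that $F(b+T\bar v)=\mathsf g\,(b+T\bar v)-F^*(\mathsf g)$. Along a further subsequence,
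\[
\big(\pi(x),\pi(y),\mathsf g(x),(v_j(y))_j\big)\longrightarrow\big(X,Y,\sG,(V_j)_j\big)\quad\text{in law}.
\]
Integrating out $y$ turns $\bar v(y)$ into $T\bar v(x)$. Therefore
\begin{equation}\label{eq-val}
\bar\cF-\frac CJ\le\mathrm{val}(\sG,V):=\E\Big[\sG\,b(X)-F^*(\sG)+\sG V_{J-1}-\frac J2\sum_j(V_j-V_{j-1})^2\Big].
\end{equation}

\emph{Step 2: conditional independence.} Let $f,f'\in\cA$, let $f''\in\cA_j$, and let $\chi$ be continuous. Then
\begin{align*}
\E[\chi(\sG)f(X)f'(Y)]&=\E[\chi(\sG)f(X)\,(Tf')(X)],\\
\E[\chi(V_j)f(Y)f'(X)]&=\E[\chi(V_j)f(Y)\,(Tf')(Y)],\\
\E[\chi(V_j)f''(Y)f(Y)]&=\E[\chi(V_j)f''(Y)\,(E_jf)(Y)].
\end{align*}
Indeed, on $M_N$ the first two follow by integrating out $y$ and $x$ respectively. The third holds on $M_N$ because $\chi(v_j)f''$ is $\mathcal G_{j/J}$-measurable. All integrands are continuous functions on a compact space, so the identities pass to the limit.

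The first identity says that $\E[f'(Y)\mid X,\sG]=(Tf')(X)$. So $\sG$ and $Y$ are conditionally independent given $X$, and the conditional law of $\sG$ given $(X,Y)$ depends only on $X$. In the same way, the conditional law of $V_j$ given $(X,Y)$ depends only on $Y$. Let $\mathcal H_j$ be the $\sigma$-algebra generated by the $f''(Y)$ with $f''\in\cA_j$. The third identity says that $\E[f(Y)\mid V_j,\mathcal H_j]=(E_jf)(Y)$. So $V_j$ and $Y$ are conditionally independent given $\mathcal H_j$. Hence the conditional law of $V_j$ given $(X,Y)$ is $\mathcal H_j$-measurable.

\emph{Step 3: quantiles.} For $\tau\in(0,1)$, let $\sG^\tau$ and $V_j^\tau$ be the $\tau$-quantiles of these conditional laws. By step 2, $\sG^\tau$ is a function of $X$, and $V_j^\tau$ is $\mathcal H_j$-measurable. The Hardy--Littlewood rearrangement inequality, applied conditionally on $(X,Y)$, gives
\[
\E[\sG V_{J-1}]\le\int_0^1\E[\sG^\tau V^\tau_{J-1}]\,\dd\tau,\qquad\E[V_jV_{j-1}]\le\int_0^1\E[V_j^\tau V_{j-1}^\tau]\,\dd\tau .
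\]
These products appear in \eqref{eq-val} with positive coefficients. Every other term involves only one of the variables $\sG,V_1,\dots,V_{J-1}$, and is unchanged after integration in $\tau$. So $\mathrm{val}(\sG^\tau,V^\tau)\ge\mathrm{val}(\sG,V)$ for some $\tau$.

\emph{Step 4: return to the surfaces.} Approximate $\sG^\tau$ in $L^2$ by $\chi(X)$, with $\chi:\mathcal X\to\mathcal I$ continuous. Approximate $V_j^\tau$ in $L^2$ by $w_j(Y)$, with $w_j\in\cA_j$ and $w_0=0$. We can do this so that $\mathrm{val}(\chi(X),w(Y))\ge\bar\cF-(C+1)/J$. This value is the expectation of a continuous function of $(X,Y)$. It is therefore the limit, along the whole sequence, of
\[
\Big\langle\chi(\pi)\,(b+T\bar w)-F^*(\chi(\pi))-\frac J2\sum_j(w_j-w_{j-1})^2\Big\rangle_{M_N}.
\]
By Fenchel's inequality, this quantity is at most $\cV_{M_N}(w)$.
\end{proof}

\section{The Thermodynamic Limit}\label{sec-limit}

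We combine the two preceding sections. We write $\cF_\eps$ for $\cF$ when the dependence on $\eps$ matters.

\subsection{Convergence of the Free Energy}

\begin{prop}\label{prop-int}
If $M_N$ converges to $\nu$ and $\av{\varrho^2}_{M_N}$ is bounded, then
\[
\lim_N\frac{\log\E[\me^{-S_{M_N}}]}{\vol M_N}=\lim_{\eps\to0}\Big(\int\omega_\eps\,\dd\nu+\cF_\eps(\nu)\Big),
\]
and both limits exist and are finite.
\end{prop}

\begin{proof}
Fix $\eps$. The functions $\varrho$ are uniformly integrable, so $\av{\omega_\eps}_{M_N}\to\int\omega_\eps\,\dd\nu$ by lemma \ref{lem-det}. Also $\cF_\eps(M_N)\to\cF_\eps(\nu)$ by proposition \ref{prop-local}. Since $q<2$, the error in proposition \ref{prop-UV} is at most $C\eps^\beta$, uniformly in $N$. Let $\eps\to0$.
\end{proof}

For such $\nu$ we have $\int\varrho^2\dd\nu<\infty$ by Fatou's lemma, and we define
\begin{equation}\label{eq-f}
\ff_P(\nu)=\int\omega\,\dd\nu+\lim_{\eps\to0}\Big(\int\omega_\eps\,\dd\nu+\cF_\eps(\nu)\Big).
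\end{equation}

\begin{proof}[Proof of theorem \ref{thm-local}]
Under \eqref{eq-UI}, lemma \ref{lem-det} gives $\av\omega_{M_N}\to\int\omega\,\dd\nu$. Now use \eqref{eq-Z} and proposition \ref{prop-int}.
\end{proof}

\subsection{Short Geodesics}

On a closed oriented hyperbolic surface put $\ell(x)=2\inj(x)$. We recall the collar lemma \cite[Theorems 4.1.1 and 4.1.6]{Bus}. For $\delta$ small, the set $\{\ell<\delta\}$ is a disjoint union of collars about the simple closed geodesics with $\ell_\gamma<\delta$. In each collar the metric is $\dd u^2+\ell_\gamma^2\cosh^2u\,\dd\vartheta^2$ with $\vartheta\in\R/\mathbb Z$, and $\sinh(\ell(x)/2)=\sinh(\ell_\gamma/2)\cosh u$. In particular $\varrho$ is comparable to $1+1/\ell$.

\begin{lemm}\label{lem-casimir}
$\ell(x)^2\omega(x)\to\pi/6$ as $\ell(x)\to0$, uniformly in the surface.
\end{lemm}

\begin{proof}
Divide all lengths by $\ell=\ell(x)$. By the collar lemma, the pointed surface then converges to the flat cylinder of circumference one. So, by lemma \ref{lem-heat},
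\[
\ell^2\me^{-m^2\ell^2t}\,\tilde r_{\ell^2t}(x)\longrightarrow\sum_{j\ne0}\frac{\me^{-j^2/4t}}{4\pi t}.
\]
By \eqref{eq-h1} and \eqref{eq-h2}, the left side is bounded by $C\min(t,t^{-1/2})$. Dominated convergence in \eqref{eq-omega} gives the limit $\frac12\sum_{j\ne0}(\pi j^2)^{-1}=\pi/6$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-thin}]
The integral of $\ell(x)^{-2}$ over one collar of $\{\ell<\delta\}$ is
\[
\frac{1+O(\delta^2)}{\ell_\gamma}\int\frac{\dd u}{\cosh u},
\]
taken over the corresponding range of $u$. The last integral is at most $\pi$, and it is at least $\pi-O(\delta)$ when $\ell_\gamma<\delta^2$. With lemma \ref{lem-casimir} we get, uniformly in $M$ as $\delta\to0$,
\begin{equation}\label{eq-collar}
\Big(\frac{\pi^2}6-o(1)\Big)\mathcal L_{\delta^2}(M)\le\av{\omega\,1_{\ell<\delta}}_M\le\Big(\frac{\pi^2}6+o(1)\Big)\mathcal L_\delta(M).
\end{equation}
On $\{\ell<\delta\}$ the function $\omega$ is comparable to $\varrho^2$. So \eqref{eq-UI} is equivalent to $s=0$.

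Suppose $s<\infty$. Then $\av{\varrho^2}_{M_N}$ is bounded, and proposition \ref{prop-int} applies. For all but countably many $\delta$, we have $\av{\omega1_{\ell\ge\delta}}_{M_N}\to\int\omega1_{\ell\ge\delta}\,\dd\nu$. Letting $\delta\to0$ and using \eqref{eq-collar}, we find $\av\omega_{M_N}\to\int\omega\,\dd\nu+\pi^2s/6$. This is the claim.

Suppose $s=\infty$. Then $\av{\varrho^2}_{M_N}\to\infty$. Proposition \ref{prop-UV} with $\eps=\eps_0$, together with lemmas \ref{lem-det} and \ref{lem-strat}, gives $|\log\E[\me^{-S_M}]|\le C\int\varrho^q$. Since $\omega\ge c\varrho^2-C$ and $q<2$, we conclude that $\log Z_{M_N}/\vol M_N\ge\av{c\varrho^2-C\varrho^q}_{M_N}\to\infty$.
\end{proof}

\subsection{The Gibbs State}

For two strategies, let $v\vee w$ and $v\wedge w$ be the pointwise maximum and minimum. They are again strategies, and
\begin{equation}\label{eq-super}
\cV_M(v)+\cV_M(w)\le\cV_M(v\vee w)+\cV_M(v\wedge w).
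\end{equation}
Indeed, $T(\bar v\vee\bar w)$ and $T(\bar v\wedge\bar w)$ have the same sum as $T\bar v$ and $T\bar w$, and they are further apart. So the terms with $F$ increase, by convexity. The quadratic costs decrease, by the rearrangement inequality for two terms.

\begin{proof}[Proof of theorem \ref{thm-gibbs}]
Put $\Gamma(h)=\ff_{P-h\theta}(\nu)+\ff_{P+h\theta}(\nu)-2\ff_P(\nu)$. By assumption $\Gamma(h)=o(h)$. Fix $\eta\in(0,1)$ and let $h=\sqrt\eta$. Choose $\eps$, and then $J$, so that the errors in proposition \ref{prop-UV}, lemma \ref{lem-strat} and proposition \ref{prop-local} are at most $\eta^2$, for $P$ and for $P\pm h\theta$. Below, $N$ is large, we omit $M_N$ from the notation, and $C$ is independent of $\eta$, $\eps$ and $J$.

Let $w$ be the local strategy of proposition \ref{prop-local}, so that $\cV(w)\ge\cF-C\eta^2$. Let $v$ be a strategy that maximises $\cV+\eta\cW$ up to $\eta^2$. Since $|\cW|\le C$, we have $\cV(v)\ge\cF-C\eta$.

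Let $\cF_\pm$ be the free energy of the Kac model for $P\mp h\theta$. As $\E b=0$, the value of a strategy $v'$ in this model is $\cV(v')\pm h\varsigma\av{\bar v'}$. We use $v\vee w$ for $\cF_+$ and $v\wedge w$ for $\cF_-$. By \eqref{eq-super},
\[
\cV(v)+\cV(w)+h\varsigma\av{|\bar v-\bar w|}\le\cF_++\cF_-+2\eta^2\le2\cF+\Gamma(h)+C\eta^2 .
\]
Therefore $\varsigma\av{|\bar v-\bar w|}\le\Gamma(h)/h+C\sqrt\eta=:\delta(\eta)$, and $\delta(\eta)\to0$ as $\eta\to0$. By \eqref{eq-obs}, $|\cW(v)-\cW(w)|\le C\delta(\eta)$.

Now apply lemma \ref{lem-strat}, with $w$ for the lower bound and $v$ for the upper bound. We get $|\cF^\eta-\cF-\eta\cW(w)|\le C\eta\,\delta(\eta)$. The same argument works for $-\eta$, with the same $w$. By lemma \ref{lem-cont}, $\cW_{M_N}(w)$ has a limit $\Theta_\eta$. Proposition \ref{prop-UV} then gives
\[
\limsup_N\Big|\frac1{\vol M_N}\log\int\me^{\pm\eta\Theta}\,\dd\mu_P^{M_N}\mp\eta\,\Theta_\eta\Big|\le C\eta\,\delta(\eta).
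\]
By Jensen's inequality, all limit points of the mean of $\Theta/\vol M_N$ lie within $C\delta(\eta)$ of $\Theta_\eta$. So the means converge to some $\bar\Theta$, and $\Theta_\eta\to\bar\Theta$. Chebyshev's inequality with a small fixed $\eta$ gives the exponential bound. Interlacing two sequences with the same $\nu$ shows that they have the same $\bar\Theta$.
\end{proof}

\section{Application to Covers and Random Surfaces}\label{sec-cover}

\subsection{The Covering Inequality}

We use the following variant of the four functions theorem. For $\sigma^1,\dots,\sigma^d\in\{\pm1\}^k$, let $\sigma^{(1)}\ge\dots\ge\sigma^{(d)}$ be the vectors obtained by sorting in each coordinate.

\begin{prop}[{Ruozzi \cite[Theorem 3.8]{Ruo}}]\label{prop-ruozzi}
Let $\Phi'$ be a real function on $\{\pm1\}^{kd}$ with $\Phi'(\sigma)+\Phi'(\sigma')\le\Phi'(\sigma\vee\sigma')+\Phi'(\sigma\wedge\sigma')$ for all $\sigma,\sigma'$. Let $\Phi$ be a real function on $\{\pm1\}^k$. If $\Phi'(\sigma^1,\dots,\sigma^d)\le\sum_i\Phi(\sigma^{(i)})$ everywhere, then $\sum\me^{\Phi'}\le\big(\sum\me^\Phi\big)^d$.\hfill$\Box$
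\end{prop}

\begin{proof}[Proof of theorem \ref{thm-cover}]
Choose the constants defining $\MM$ so that $M$ and $M'$ are admissible. We first show that $\cF_\eps(M')\le\cF_\eps(M)$.

Trivialise the cover over the faces of a triangulation, so that $M'=M\times\{1,\dots,d\}$ up to a null set. The heat kernel of $M$ is the sum of the heat kernel of $M'$ over a fibre, in either variable. Thus
\[
p^{M'}_{\eps/2}\big((x,i),(y,j)\big)=p_{\eps/2}(x,y)\,\Pi_{xy}(i,j),
\]
where $\Pi_{xy}$ is a doubly stochastic matrix. Subdivide the faces into small cells $\mathsf c$. For signs $\sigma_{\mathsf c}$, put
\[
\xi^\sigma=\sum_{\mathsf c}\sigma_{\mathsf c}(\vol\mathsf c)^{-1/2}1_{\mathsf c},\qquad\Phi(\sigma)=\int_MF(T\xi^\sigma)\,\dd x .
\]
Define $\Phi'(\sigma^1,\dots,\sigma^d)$ in the same way on $M'$, using the lifted cells. The first hypothesis of proposition \ref{prop-ruozzi} holds by the convexity argument used for \eqref{eq-super}.

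For the second hypothesis, fix $x$. For each $y$, the vector $\Pi_{xy}(\xi^{\sigma^j}(y))_j$ is majorised by the decreasing vector $(\xi^{\sigma^{(i)}}(y))_i$. That is, any $a$ of its entries have sum at most that of the first $a$ entries of the latter, with equality for $a=d$. These inequalities persist after integration against $p_{\eps/2}(x,y)\,\dd y$. Karamata's inequality for the convex function $F$, integrated over $x$, then gives $\Phi'\le\sum_i\Phi(\sigma^{(i)})$.

Hence $\E\,\me^{\Phi'}\le(\E\,\me^\Phi)^d$ for independent uniform signs. As the mesh tends to zero, $T\xi^\sigma$ converges in law in $L^2(M)$ to $T\xi$, by the central limit theorem. The variable $T\xi^\sigma(x)$ is sub-Gaussian with parameter $p_\eps(x,x)$, and $F$ has linear growth. So $\me^\Phi$ is bounded in $L^2$, by Jensen's inequality in $x$. The same holds on $M'$. Passing to the limit gives $\cF_\eps(M')\le\cF_\eps(M)$.

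Now put $\vartheta(t)=\tr\me^{-tA_{M'}}-d\tr\me^{-tA_M}$. By lemma \ref{lem-det} and proposition \ref{prop-UV},
\[
\log Z_{M'}-d\log Z_M\le\frac12\Big(\int_0^\infty\frac{\vartheta(t)}t\,\dd t-\sum_{j\ge1}\frac{\vartheta(j\eps)}j\Big)+C_{M'}\eps^\beta .
\]
The function $\vartheta(t)/t$ is continuous, is bounded by \eqref{eq-h1}, and decays exponentially. The sum is a Riemann sum for the integral, so the right side tends to zero with $\eps$. This proves $Z_{M'}\le Z_M^d$.

Finally, surface groups are residually finite. So each closed hyperbolic surface $M$ has a tower of covers converging to $\HH$. Along it, the free energy per unit area tends to $\ff_P(\HH)$ by theorem \ref{thm-local}, and it never exceeds $\log Z_M/\vol M$. This gives the formula for $\ff_P(\HH)$.
\end{proof}

\subsection{Towers and Random Surfaces}

\begin{proof}[Proof of corollary \ref{cor-appl}]
(i) For a tower, let $M_\infty$ be the cover given by the intersection of the subgroups. In both cases, for each radius, the projection $M_\infty\to M_N$ is injective on all balls of that radius once $N$ is large. So $M_N$ converges to the law of $(M_\infty,x)$, where $x$ is a lift of a uniform point of $M$. Since $\varrho$ is bounded, theorem \ref{thm-local} applies.

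(ii) Fix $\delta,\delta'>0$. By theorem \ref{thm-local}, a closed hyperbolic surface with systole at least $\delta$ has free energy within $\delta'$ of $\ff_P(\HH)$, provided it is close enough to $\HH$ in the Benjamini--Schramm topology. Both models converge to $\HH$ in probability, by \cite[Corollary 1.6]{MP} and \cite{Mir,Monk}. The systole of a cover is at least that of its base. In the Weil--Petersson model, the systole is below $\delta$ with probability $O(\delta^2)$, uniformly in the genus \cite[Theorem 4.2]{Mir}. Let the degree or the genus tend to infinity, and then let $\delta\to0$.
\end{proof}

\end{document}
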